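\documentclass[a4paper,11pt]{article}

\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fid}{f^{\mathrm{id}}}

\allowdisplaybreaks

\title{\bf The Number of Almost Envy-Free Allocations Beyond Two Agents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study how many allocations of indivisible goods are guaranteed to be \emph{envy-free up to one good (EF1)}.
Suksompong (2020) answered this question for two agents, leaving open the case of three or more.
We determine the order of growth for every fixed number $n$ of agents: any instance with $m$ goods and monotone utilities has $\Omega(n^m/m^{(n-1)/2})$ EF1 allocations, and this is tight.
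More generally, for $k\le\sqrt m$, the smallest possible fraction of EF$k$ allocations is $\Theta((k/\sqrt m)^{n-1})$.
For identical additive utilities, we also find the leading constant for EF1, as well as the exact minimum when $m$ is congruent to $0$ or $1$ modulo~$n$.
Unlike with two agents, identical utilities are not the worst case.
Our proofs turn arbitrary allocations into fair ones without producing any single outcome too often.
As a consequence, a uniformly random EF1 allocation can be drawn in expected polynomial time for any fixed number of agents.
\end{abstract}

\section{Introduction}

Fair division asks how a set of resources should be shared among agents who value them differently.
When the resources are indivisible, as with heirlooms or course seats, it may be impossible to prevent every agent from envying another.
The standard remedy is \emph{envy-freeness up to one good (EF1)}, which tolerates envy that disappears once a single good is taken out of the envied bundle \citep{LiptonMaMo04,Budish11}.
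Taking out up to $k$ goods gives the weaker notion EF$k$.

An EF1 allocation exists for all monotone utilities \citep{LiptonMaMo04}.
Existence alone, however, says little about how much freedom of choice the requirement leaves.
This led \citet{Suksompong20} to ask for the minimum \emph{number} of EF1 allocations in an instance with $m$ goods.
For two agents, he proved that the answer is $\binom{m}{m/2}$ if $m$ is even and $2\binom{m-1}{(m-1)/2}$ if $m$ is odd.
His proof views a division into two bundles as a vertex of the hypercube and applies a vertex-isoperimetric inequality.

This argument is specific to two agents, and the problem for $n\ge3$ agents was left open.
To our knowledge, not even the base of the exponential growth has been determined.
The usual algorithms fall well short of the $n^m$ possible allocations: if $n$ divides $m$, there are only $(n!)^{m/n}$ ways to let every agent pick once per round.
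Are EF1 allocations exponentially rare in some instances, or do they always form an inverse-polynomial fraction?
In the latter case, what is the exponent?
And do identical utilities remain the worst case?
We answer these three questions.

Our approach in Section~\ref{sec:identical} builds on the work of \citet{FrankSu26} on \emph{reconfiguration}, where allocations are transformed into one another by exchanges and transfers.
For identical utilities, they connect all EF1 allocations by an induction that sets aside a most valuable good and later returns it to a poorest agent (their Theorem~5.1).
For picking sequences, they compare two runs side by side and charge a deviation as one extra good in the EF$k$ hierarchy (their Theorems~3.2 and~3.3).
We use the first of these ideas to count fair allocations rather than to connect them.
The additional task is to control how many starting points lead to the same fair allocation.

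\subsection{Overview of Results}

Section~\ref{sec:identical} treats identical additive utilities.
Writing $m=qn+r$ with $0\le r<n$, we show that the minimum number of EF1 allocations equals $n^r(qn)!/(q!)^n$ when $r\in\{0,1\}$, and is asymptotic to this expression for every~$r$.
The proof extends the induction of Frank and Suksompong by allowing the most valuable good to go to an agent of any rank.
We also show that three agents with different additive utilities can have fewer EF1 allocations by a constant factor.

Section~\ref{sec:monotone} contains our main result (Theorem~\ref{thm:main}).
For arbitrary monotone utilities and $k\le\sqrt m$, at least a $\gamma_n(k/\sqrt m)^{n-1}$ fraction of all allocations are EF$k$, where $\gamma_n>0$ depends only on~$n$.
This is tight up to the value of $\gamma_n$.
Here we set aside $O(\sqrt m)$ goods from a random allocation and return them according to one of a small number of plans.
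We do not determine the best constant: our proof gives $\gamma_n=e^{-O(n^3\log n)}$, so the bound is informative when $m$ is large relative to~$n$.

Section~\ref{sec:sampling} derives algorithms for sampling and approximately counting EF1 allocations.
It also shows that EF1 is compatible with splitting many prescribed sets of goods almost evenly.

\subsection{Further Related Work}

\citet{NeohTe25} counted allocations satisfying the stronger notion EFX when there are few goods.
\citet{DickersonGoKa14} studied the existence of envy-free allocations for random utilities; in our work, the utilities are worst-case and only the allocation is random.
Reconfiguration of fair allocations was introduced by \citet{IgarashiKaSu24}; see also \citet{ManurangsiSu26}.
For additive utilities, \citet{DupreIg26} and \citet{LinLiTa26} showed that a single EF1 allocation can be found with few queries.

Several of our tools are borrowed.
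Coupling two load-balancing processes by the ranks of their bins goes back at least to \citet{AzarBrKa99}.
Our use of Sperner's lemma follows \citet{Su99} and \citet{DengQiSa12}, and knives that move in half-steps and hide goods are adapted from work on connected allocations \citep{BiloCaFl22,Igarashi23}.
The coordinate-by-coordinate coupling with an entropy bound in Section~\ref{sec:monotone} is in the style of \citet{Marton86}.
Bounding the size of a set through the congestion of paths is familiar from \citet{JerrumSi89}.

\section{Preliminaries}
\label{sec:prelims}

Write $[t]=\{1,\dots,t\}$.
The agents are $N=[n]$, where $n\ge2$, and the goods are $M=[m]$.
Agent~$i$ has a utility function $u_i:2^M\to\mathbb{R}_{\ge0}$ that is \emph{monotone}, meaning that $u_i(S)\le u_i(T)$ whenever $S\subseteq T$.
It is \emph{additive} if $u_i(S)=\sum_{g\in S}u_i(g)$ for all~$S$, where $u_i(g)$ abbreviates $u_i(\{g\})$.

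A \emph{partial allocation} is a tuple $\cA=(A_1,\dots,A_n)$ of disjoint, possibly empty bundles.
It is an \emph{allocation} if the bundles cover~$M$, so there are $n^m$ allocations.
For a positive integer $k$, we say that $\cA$ is \emph{EF$k$} if for all $i,j\in N$, some $Z\subseteq A_j$ with $|Z|\le k$ satisfies $u_i(A_i)\ge u_i(A_j\setminus Z)$.
Let $f_k(n,m)$ be the minimum number of EF$k$ allocations over all monotone utilities.
Let $\fid(n,m)$ be the minimum number of EF1 allocations when all agents have the same additive utility function.
A subscript $n$ in asymptotic notation indicates that the hidden constants may depend on~$n$.

We use the following classical results.
\begin{itemize}
\item \emph{Sperner's lemma.} Triangulate a simplex with $n$ corners, and give each vertex of the triangulation a label $j\in[n]$ for which its $j$th barycentric coordinate is positive. Then some simplex of the triangulation carries all $n$ labels.
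\item \emph{Harris's inequality} \citep{Harris60}. If $S$ contains each good independently and the families $\cD_1,\dots,\cD_n$ are closed under taking subsets, then $\Pr[S\in\bigcap_i\cD_i]\ge\prod_i\Pr[S\in\cD_i]$.
\item \emph{The Kolmogorov--Doob inequality.} A martingale $Y_0=0,Y_1,\dots,Y_m$ satisfies $\Pr[\max_t|Y_t|\ge\lambda]\le\E[Y_m^2]/\lambda^2$ for all $\lambda>0$.
\end{itemize}

\section{Identical Utilities}
\label{sec:identical}

Throughout this section, write $m=qn+r$ with $q\ge1$ and $0\le r<n$, and let
\[
F(n,m)=n^r\cdot\frac{(qn)!}{(q!)^n}.
\]
For $n=2$, this is the formula of \citet{Suksompong20}.

The induction of \citet{FrankSu26} preserves EF1 by giving a most valuable good to a poorest agent.
Up to ties, repeating this step produces just one allocation.
To obtain many, we allow the good to go to any agent and record the resulting imbalance in a second run, in which all goods have the same value.
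We show that if the second run ends in balance, then the first ends in an EF1 allocation.

\begin{theorem}
\label{thm:identical}
If $r\in\{0,1\}$, then $\fid(n,m)=F(n,m)$.
For every $r$,
\[
(1-O_n(1/m))\cdot F(n,m)\le\fid(n,m)\le F(n,m).
\]
\end{theorem}

\begin{proof}
For the upper bound, take $qn$ goods of value $1$ and $r$ goods of value $0$.
An allocation is EF1 exactly when every agent receives $q$ goods of value $1$, and there are $F(n,m)$ such allocations.

For the lower bound, let $u$ be the common utility function and number the goods so that $u(1)\le\dots\le u(m)$.
Give out the first $r$ goods in any of the $n^r$ possible ways, and list the agents in nondecreasing order of utility.
For each position $a$ in the list, let $y_a$ be the utility of the agent in that position, and let $\rho_a$ be her utility after deleting a most valuable good from her bundle (with $\rho_a=0$ for an empty bundle).
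We also attach integer \emph{counters} $c_1\le\dots\le c_n$ to the positions.
Initially, $c_a=0$ if $r\le1$, and $c_a=na$ otherwise.
Let $c^*$ be the initial value of~$c_n$.

The remaining goods are handed out in increasing order, as directed by a sequence of $qn$ positions.
Suppose that the next position is $p$ and the next good has value~$w$.
Let $p'$ be the last position with $c_{p'}=c_p$, and let $p''$ be the last position with $y_{p''}\le y_p+w$.
The agent in position $p$ receives the good and moves to position~$p''$, while the agents in positions $p+1,\dots,p''$ each move down by one.
The counter $c_{p'}$ increases by~$1$.
Both the utilities and the counters remain sorted.

Distinct sequences give distinct allocations, because at the first step where they differ, the same good goes to different agents.
Call a sequence \emph{level} if all counters are equal at the end.
To count level sequences, imagine $n$ labeled piles whose initial heights are the counters, and in each step add a token to the $p$th lowest pile, breaking ties by label.
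The sorted heights always equal the counters, and sequences of positions correspond bijectively to sequences of pile labels.
Hence, the number of level sequences is
\begin{equation}
\label{eq:level}
\frac{(qn)!}{\prod_{a=1}^n(q+d_a)!},
\end{equation}
where $d_a=0$ if $r\le1$, and $d_a=n(n+1)/2-na$ otherwise.
In the latter case, the claim is asymptotic, so we may assume that $q>n(n-1)/2$.
Since the numbers $d_a$ sum to zero and are bounded in terms of $n$, the quantity \eqref{eq:level} is $(1-O_n(1/m))(qn)!/(q!)^n$, with no error term if $r\le1$.
It therefore suffices to show that every level sequence yields an EF1 allocation.

We claim that the following hold immediately before and immediately after a good of value $w$ is handed out.
\begin{itemize}
\item[(A)] For all $a<b$, we have $y_b\le y_a+(c_b-c_a+1)w$.
\item[(B)] If $c_b=c_n>c^*$, then $\rho_b\le y_a+(c_n-c_a)w$ for all $a$.
\end{itemize}
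Before the first step, (B) is vacuous, and (A) holds because $y_b-y_a\le rw\le(c_b-c_a+1)w$.
The coefficients of $w$ are nonnegative, so both statements remain true when we pass to the next, weakly more valuable good.
It remains to check that a step preserves them.

Consider a step with $p,p',p''$ as above.
Write $y'_a,\rho'_a,c'_a$ for the quantities after the step, and set $z_a=y_a-c_aw$ and $z'_a=y'_a-c'_aw$.
By (A), we have $y_{p'}\le y_p+w$, so $p\le p'\le p''$.
Thus, nothing changes outside the block $J=\{p,\dots,p''\}$.
Moreover,
\begin{equation}
\label{eq:overtaken}
y'_a=y_{a+1}\quad\text{and}\quad c'_a\le c_{a+1}\qquad\text{for } p\le a<p'',
\end{equation}
where the case $a=p'$ uses $c_{p'}<c_{p'+1}$.
We show that
\begin{equation}
\label{eq:block}
\min_{b\in J}z_b\le z'_a\le\max_{b\in J}z_b\qquad\text{for all } a\in J.
\end{equation}
For the right inequality, if $a<p'$, then $z'_a=z_{a+1}$.
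If $a\ge p'$, then $y'_a\le y_p+w$ and $c'_a\ge c_p+1$, so $z'_a\le z_p$.
For the left inequality, if $a<p''$, then $z'_a\ge z_{a+1}$ by \eqref{eq:overtaken}.
If $a=p''=p'$, then $z'_a=z_p$.
If $a=p''>p'$, then $y'_a\ge y_a$ and $c'_a=c_a$, so $z'_a\ge z_a$.

Statement (A) says that $z_b\le z_a+w$ whenever $a<b$.
By \eqref{eq:block}, it is preserved if at most one of $a,b$ lies in~$J$.
If both lie in $J$, then $y'_a$ and $y'_b$ belong to $[y_p,y_p+w]$, which again gives~(A).

For (B), suppose that $c'_b=c'_n>c^*$.
If $b=p''$, then the new good is a most valuable good in the bundle at position $b$, so $\rho'_b=y'_b-w$.
The required inequality follows from (A) if $a<b$, and from $y'_b\le y'_a$ if $a\ge b$.
If $b\ne p''$, then the agent now in position $b$ has the same bundle as before.
By \eqref{eq:overtaken}, the counter at her previous position was at least $c'_b=c'_n\ge c_n$, so it was equal to $c_n$, and $c_n=c'_n>c^*$.
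Applying (B) before the step and then \eqref{eq:block}, we get $\rho'_b-c'_nw\le\min_az_a\le\min_az'_a$, as required.

At the end of a level sequence, every counter equals $c^*+q+d_n>c^*$.
By (B), we have $\rho_b\le y_a$ for all $a$ and $b$, so the allocation is EF1.
\end{proof}

For two agents, $F(2,m)$ is the minimum over all instances, whether or not the utilities are identical.
The next proposition shows that this fails for three agents, even asymptotically.

\begin{proposition}
\label{prop:nonidentical}
For every $\varepsilon>0$ and all sufficiently large $m\equiv1\pmod3$, some instance with three agents and additive utilities has at most $(3/4+\varepsilon)F(3,m)$ EF1 allocations.
\end{proposition}

\begin{proof}
Fix a positive integer $t$ and disjoint sets $T_1,T_2,T_3$ of $t$ goods each.
Let $u_i(S)=|S|+|S\cap T_i|/(2t)$.
Since the second term is at most $1/2$, the bundle sizes in an EF1 allocation differ by at most one.
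They are therefore $q+1,q,q$ in some order.
The number of allocations with these sizes is $\frac{3q+1}{q+1}F(3,m)\le3F(3,m)$.

Choose such an allocation uniformly at random, and condition on agent $j$ holding the large bundle.
EF1 requires that $|A_i\cap T_i|-|A_j\cap T_i|\ge-1$ for both agents $i\ne j$.
As $q\to\infty$, the owners of the $3t$ special goods become independent and uniform.
The probability that both inequalities hold thus tends to $\pi_t^2$, where $\pi_t$ is the probability that a sum of $t$ independent uniform elements of $\{-1,0,1\}$ is at least~$-1$.
By the central limit theorem, $\pi_t\to1/2$, so it suffices to choose $t$ with $3\pi_t^2<3/4+\varepsilon$.
\end{proof}

\section{Monotone Utilities}
\label{sec:monotone}

We now turn to arbitrary monotone utilities, for which the agents share no order of the goods or of the bundles.
We again set goods aside and return them, but this time we start from a random allocation.
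Two things must be shown: one of only a few ways of returning the goods leads to fairness, and none of these ways concentrates much probability on a single allocation.

Fix positive integers $k$ and $s$.
A \emph{split} is a partition of $M$ into \emph{bases} $B_1,\dots,B_n$ and \emph{reserves} $R_1,\dots,R_n$, any of which may be empty.
It is \emph{admissible} if $|R_j|\le ks$ for all $j$ and
\begin{equation}
\label{eq:admissible}
u_i(B_j)\le u_i(B_l\cup R_l)\qquad\text{for all } i,j,l\in N.
\end{equation}

We lay out the reserves on a line of \emph{cells} $1,\dots,\ell$, where $\ell=n(s+1)-1$.
Let $e_j=j(s+1)$ for $0\le j\le n$.
The $j$th \emph{segment} consists of the $s$ cells strictly between $e_{j-1}$ and~$e_j$.
The goods of $R_j$, in increasing order of their indices, fill this segment from left to right with $k$ goods per cell.
Any goods beyond the first $ks$ are put in the last cell of the segment, and the cells $e_1,\dots,e_{n-1}$ stay empty.
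For a set $I$ of cells, let $G(I)$ be the set of goods in them.

A \emph{plan} is a map $\chi:[\ell]\to N$.
It defines the allocation $\cA^\chi$ in which agent $j$ receives $B_j\cup G(\chi^{-1}(j))$.
Thus, $\cA^\chi$ is reached from $(B_1\cup R_1,\dots,B_n\cup R_n)$ by transferring reserve goods only.
A plan is \emph{simple} if there are integers $0\le t_1\le\dots\le t_{n-1}\le\ell$ such that
\[
\chi(z)=1+|\{j: t_j<z\}|\qquad\text{for every cell } z\notin\{t_1,t_1+1,\dots,t_{n-1},t_{n-1}+1\}.
\]
The set of simple plans does not depend on the split, and its size is at most
\begin{equation}
\label{eq:plans}
(\ell+1)^{n-1}n^{2(n-1)}=\bigl(n^3(s+1)\bigr)^{n-1}.
\end{equation}
For a simple plan, $\chi(z)\ne\chi(z+1)$ is possible only if $z\in\{t_j-1,t_j,t_j+1\}$ for some~$j$.
Hence, the $n$ segments break into a total of at most $4n$ intervals on each of which $\chi$ is constant.

\begin{proposition}
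\label{prop:plan}
For every admissible split, there is a simple plan $\chi$ such that permuting the bundles of $\cA^\chi$ in some way gives an EF$k$ allocation.
\end{proposition}

\begin{proof}
Consider the simplex of knife positions $0=x_0\le x_1\le\dots\le x_{n-1}\le x_n=\ell+1$, whose $j$th barycentric coordinate is $(x_j-x_{j-1})/(\ell+1)$.
We use Kuhn's triangulation with step~$1/2$.
Its vertices are the points whose coordinates are multiples of $1/2$.
The $n$ vertices of each of its full-dimensional simplices form a chain, along which each of $x_1,\dots,x_{n-1}$ increases by $1/2$ exactly once, one at a time.
The \emph{owner} of a vertex $x$ is the agent congruent to $2(x_1+\dots+x_{n-1})$ modulo~$n$, so the vertices of such a simplex have distinct owners.

For a vertex $x$ and $j\in N$, define
\[
I_j(x)=\{z\in[\ell]:x_{j-1}+1\le z\le x_j-1\}\qquad\text{and}\qquad P_j(x)=B_j\cup G(I_j(x)).
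\]
We claim that the owner of $x$ has a most preferred bundle $P_j(x)$ with $x_{j-1}<x_j$.
Let $l\in N$ be the smallest index with $x_l\ge e_l$, which exists because $x_n=e_n$.
Then $x_{l-1}\le e_{l-1}$, so $x_{l-1}<x_l$ and $P_l(x)\supseteq B_l\cup R_l$.
On the other hand, if $x_{j-1}=x_j$, then $P_j(x)=B_j$, which is no better than $P_l(x)$ by \eqref{eq:admissible} and monotonicity.
This proves the claim.

Label each vertex with the index of such a bundle.
By Sperner's lemma, some simplex has vertices $x^1,\dots,x^n$ with labels $1,\dots,n$, respectively.
Give the bundle $P_j(x^j)$ to the owner of~$x^j$.
These bundles are disjoint.
Indeed, a cell $z\in I_j(x^j)\cap I_l(x^l)$ with $j<l$ would satisfy both $z\le x^j_j-1$ and $z\ge x^l_j+1\ge x^j_j+1/2$.

Next, we show that this partial allocation is EF$k$.
For any $j$ and $l$, the set $I_l(x^l)\setminus I_l(x^j)$ contains at most one cell.
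To see this, recall that $x^j$ and $x^l$ are comparable and differ by at most $1/2$ in each coordinate.
If $x^l\ge x^j$, then every cell $z$ in this set satisfies $x^j_l-1<z\le x^l_l-1$.
If $x^l\le x^j$, then every such cell satisfies $x^l_{l-1}+1\le z<x^j_{l-1}+1$.
Each of these ranges contains at most one integer.
Therefore, deleting at most $k$ goods from $P_l(x^l)$ leaves a subset of $P_l(x^j)$, and the owner of $x^j$ values this subset at most as much as $P_j(x^j)$.

We allocate the remaining cells one at a time by envy cycle elimination \citep{LiptonMaMo04}.
As long as there is a cycle of envy, we rotate the bundles along it.
This strictly benefits the agents on the cycle, so it preserves EF$k$ and eventually stops.
We then add the goods of the next cell to a bundle that nobody envies, which also preserves EF$k$.

The result is an EF$k$ allocation in which each bundle contains one of the bases.
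Let $\chi(z)=j$ if cell $z$ ends up with the base~$B_j$.
To see that $\chi$ is simple, let $x$ be the smallest vertex of our simplex and set $t_j=\lfloor x_j\rfloor\le\ell$ for $j\in[n-1]$.
The $j$th coordinate of every vertex of the simplex lies in $[t_j,t_j+1]$.
Hence, a cell $z$ outside $\{t_1,t_1+1,\dots,t_{n-1},t_{n-1}+1\}$ belongs to $I_l(x^l)$ for $l=1+|\{j:t_j<z\}|$, as required.
\end{proof}

Our next step is to construct a random admissible split with small reserves.
The difficulty is that the reserves must depend on the utilities, and yet transferring them must keep the allocation close to uniformly distributed.

\begin{proposition}
\label{prop:split}
Let $\Lambda=n\ln(4n^2)$ and $s=\lceil9\sqrt{n\Lambda m}/k\rceil$.
For any monotone utilities, there exist a random split and an event $\cG$ with $\Pr[\cG]\ge1/4$ such that the split is admissible whenever $\cG$ occurs, and
\[
\Pr[\cG\text{ and }\cA^\chi=\cA]\le e^{64n^2\Lambda}\cdot n^{-m}
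\]
for every simple plan $\chi$ and every allocation $\cA$.
\end{proposition}

\begin{proof}
Let $S$ be a random set containing each good independently with probability $1/n$, and let $\delta=1/(4n^2)$.
For each agent $i$, let $\theta_i$ be the smallest number with $\Pr[u_i(S)\le\theta_i]\ge\delta$; then $\Pr[u_i(S)<\theta_i]<\delta$.
Let $\cD$ be the family of bundles $T$ such that $u_i(T)\le\theta_i$ for all~$i$.
By monotonicity, $\cD$ is closed under taking subsets, and Harris's inequality gives $\Pr[S\in\cD]\ge\delta^n=e^{-\Lambda}$.

\medskip

We first define the split.
For $0\le g\le m$ and $T\subseteq[g]$, let $h_g(T)=\Pr[S\in\cD\mid S\cap[g]=T]$.
For $T\subseteq[g-1]$, the number $h_{g-1}(T)$ is a weighted average of $h_g(T\cup\{g\})$ and $h_g(T)$, and the former is at most the latter.
Hence, $h_g(T\cup\{g\})\le h_{g-1}(T)$.

Process the goods in the order $1,\dots,m$.
When good $g$ is reached, define for each $j\in N$
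\[
\eta_{g,j}=1-\frac{h_g(T_j\cup\{g\})}{h_{g-1}(T_j)}\in[0,1],\qquad\text{where } T_j=B_j\cap[g-1].
\]
Draw $X_g\in N$ uniformly at random, independently of the past.
If $X_g=j$, put $g$ in $R_j$ with probability $\eta_{g,j}$, and in $B_j$ otherwise.
Given the past, $g$ enters $B_j$ with probability
\[
\frac{1-\eta_{g,j}}{n}=\Pr[g\in S\mid S\cap[g-1]=T_j\text{ and }S\in\cD].
\]
By induction on $g$, the denominators above are positive, and $B_j$ is distributed as $S$ conditioned on $S\in\cD$.
In particular, $B_j\in\cD$.
Also, $B_j\cup R_j=\{g:X_g=j\}$ is distributed as~$S$.

Let $d(\alpha)=\alpha\ln(n\alpha)+(1-\alpha)\ln\frac{1-\alpha}{1-1/n}$ be the relative entropy of a Bernoulli variable with mean $\alpha$ with respect to one with mean $1/n$.
We have $d(1/n)=d'(1/n)=0$, and $d''(\alpha)=1/(\alpha(1-\alpha))\ge n$ for $0<\alpha\le1/n$.
Thus, $d((1-\eta)/n)\ge\eta^2/(2n)$ for $\eta\in[0,1]$.
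The relative entropy of $B_j$ with respect to $S$ is $\ln(1/\Pr[S\in\cD])\le\Lambda$, and by the chain rule it equals $\sum_g\E[d((1-\eta_{g,j})/n)]$.
It follows that
\begin{equation}
\label{eq:energy}
\sum_{g\in M}\E[\eta_{g,j}^2]\le2n\Lambda\qquad\text{for every } j\in N.
\end{equation}

\medskip

Next, we define the event $\cG$.
Let $R=R_1\cup\dots\cup R_n$ and $\sigma_g=\sum_j\eta_{g,j}$, so that $g$ enters $R$ with probability $\sigma_g/n$ given the past.
For $j,l\in N$, define the martingale
\[
Y^{j,l}_t=\sum_{g\le t}\eta_{g,j}\bigl(\one[X_g=l]-\one[X_g=j]\bigr),\qquad 0\le t\le m.
\]
Let $\cG$ be the event that the following four conditions hold.
\begin{itemize}
\item[(i)] $u_i(B_j\cup R_j)\ge\theta_i$ for all $i,j\in N$.
\item[(ii)] $|R|\le9\sqrt{n\Lambda m}$.
\item[(iii)] $\sum_{g\in R}\sigma_g\le12n^2\Lambda$.
\item[(iv)] $|Y^{j,l}_t|\le5n\sqrt\Lambda$ for all $j,l,t$.
\end{itemize}
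Condition (i) fails with probability at most $n^2\delta=1/4$.
By the Cauchy--Schwarz inequality and \eqref{eq:energy},
\[
\E|R|=\frac1n\sum_{g,j}\E[\eta_{g,j}]\le\sqrt{2n\Lambda m}
\qquad\text{and}\qquad
\E\sum_{g\in R}\sigma_g=\frac1n\sum_g\E[\sigma_g^2]\le\sum_{g,j}\E[\eta_{g,j}^2]\le2n^2\Lambda.
\]
By Markov's inequality, each of (ii) and (iii) fails with probability at most $1/6$.
Furthermore, $\E[(Y^{j,l}_m)^2]\le\frac2n\sum_g\E[\eta_{g,j}^2]\le4\Lambda$.
The Kolmogorov--Doob inequality and a union bound over $j,l$ show that (iv) fails with probability at most $4/25<1/6$.
Altogether, $\Pr[\cG]\ge1/4$.
When $\cG$ occurs, (ii) gives $|R_j|\le ks$, while (i) and $B_j\in\cD$ give \eqref{eq:admissible}.
Hence, the split is admissible.

\medskip

Finally, fix a simple plan $\chi$, and let $\omega_g$ be the agent who receives $g$ in~$\cA^\chi$.
Let $\chi_g(j)$ be the value of $\chi$ at the cell that $g$ would occupy if it entered~$R_j$.
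This is determined by $|R_j\cap[g-1]|$, so $\omega_g$ is known as soon as $g$ has been processed.
Given the past, we have $\omega_g=l$ with probability $(1+a_{g,l})/n$, where
\[
a_{g,l}=\sum_{j\in N}\eta_{g,j}\bigl(\one[\chi_g(j)=l]-\one[j=l]\bigr).
\]
Note that $|a_{g,l}|\le\sigma_g$.
Let $L=\prod_g(1+a_{g,\omega_g})$, which is positive with probability~$1$.

We claim that $L\le e^{64n^2\Lambda}$ whenever $\cG$ occurs.
Since $\omega_g=X_g$ for $g\notin R$,
\[
\ln L\le\sum_ga_{g,\omega_g}\le2\sum_{g\in R}\sigma_g+\sum_ga_{g,X_g}
=2\sum_{g\in R}\sigma_g+\sum_{j\in N}\sum_g\Bigl(Y_g^{j,\chi_g(j)}-Y_{g-1}^{j,\chi_g(j)}\Bigr).
\]
For a fixed $j$, the cell defining $\chi_g(j)$ moves from left to right within segment $j$ as $g$ increases.
As $\chi$ is simple, the last double sum therefore breaks into at most $4n$ sums over intervals of goods, in each of which both $j$ and $\chi_g(j)$ are fixed.
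Each of these sums telescopes and is at most $10n\sqrt\Lambda$ by~(iv).
Together with (iii), this gives $\ln L\le24n^2\Lambda+40n^2\sqrt\Lambda\le64n^2\Lambda$, as claimed.

Now fix an allocation $\cA$, and let $\alpha_g$ be the agent who holds $g$ in it.
Set $Z_g=n/(1+a_{g,\alpha_g})$ if $\omega_g=\alpha_g$, and $Z_g=0$ otherwise.
Given the past, $Z_g$ has expectation at most $1$, so $\E[Z_1\cdots Z_m]\le1$.
If $\cG$ occurs and $\cA^\chi=\cA$, then $Z_1\cdots Z_m=n^m/L\ge n^me^{-64n^2\Lambda}$.
The desired bound follows from Markov's inequality.
\end{proof}

Combining the two propositions gives our main result.

\begin{theorem}
\label{thm:main}
For every $n\ge2$, there are constants $\gamma_n,\Gamma_n>0$ such that for all positive integers $m$ and $k\le\sqrt m$,
\[
\gamma_n\left(\frac{k}{\sqrt m}\right)^{n-1}\le\frac{f_k(n,m)}{n^m}\le\Gamma_n\left(\frac{k}{\sqrt m}\right)^{n-1}.
\]
One may take $\gamma_n=e^{-O(n^3\log n)}$.
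In particular, $f_1(n,m)=\Theta_n(n^m/m^{(n-1)/2})$.
\end{theorem}

\begin{proof}
For the upper bound, let $u_i(S)=|S|$ for all~$i$.
In an EF$k$ allocation, every bundle size is within $k$ of $m/n$, which leaves at most $(2k+1)^{n-1}$ vectors of sizes.
By Stirling's formula, each such vector is realized by $O_n(n^m/m^{(n-1)/2})$ allocations.

For the lower bound, consider any instance, and let $K$ be its number of EF$k$ allocations.
At most $n!\,K$ allocations can be made EF$k$ by permuting their bundles.
Take the random split from Proposition~\ref{prop:split}.
By Proposition~\ref{prop:plan}, whenever $\cG$ occurs, some simple plan produces one of these allocations.
A union bound over the plans, using \eqref{eq:plans}, and over the allocations yields
\[
\frac14\le\Pr[\cG]\le\bigl(n^3(s+1)\bigr)^{n-1}\cdot n!\,K\cdot e^{64n^2\Lambda}\,n^{-m}.
\]
Since $k\le\sqrt m$, we have $s+1\le11\sqrt{n\Lambda}\cdot\sqrt m/k$.
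The lower bound therefore holds with
\[
\gamma_n=\Bigl(4\,n!\,\bigl(11n^3\sqrt{n\Lambda}\bigr)^{n-1}e^{64n^2\Lambda}\Bigr)^{-1}=e^{-O(n^3\log n)}.\qedhere
\]
\end{proof}

The upper bound uses identical additive utilities, so the same order of growth applies to every class of monotone utilities that contains these, including additive and submodular ones.
Proposition~\ref{prop:nonidentical} shows that the leading constant is more delicate, and determining it for non-identical utilities remains open.

\section{Sampling and Counting}
\label{sec:sampling}

Theorem~\ref{thm:main} says that for a fixed number of agents, an allocation drawn without looking at the utilities is EF1 with inverse-polynomial probability.
We end with two consequences.
In the first, the utilities are accessed through \emph{value queries}, each of which returns $u_i(S)$ for a chosen agent $i$ and bundle~$S$.

\begin{corollary}
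For any fixed $n$ and monotone utilities, a uniformly random EF1 allocation can be drawn in expected polynomial time, using $O_n(m^{(n+1)/2})$ value queries in expectation.
Moreover, the number of EF1 allocations admits a fully polynomial randomized approximation scheme.
\end{corollary}

\begin{proof}
Whether an allocation is EF1 can be tested with $n(m+n)$ queries.
Draw uniformly random allocations until one passes the test.
The output is uniform among EF1 allocations, and by Theorem~\ref{thm:main}, the expected number of draws is $O_n(m^{(n-1)/2})$.
For counting, let $\varepsilon\in(0,1)$.
By the Chernoff bound, the fraction of successes among $O_n(\varepsilon^{-2}m^{(n-1)/2})$ draws is within a factor $1\pm\varepsilon$ of the true fraction with probability at least $3/4$.
\end{proof}

The second consequence is that EF1 can be combined with any property that a random allocation violates sufficiently rarely.
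For example, the goods may belong to many overlapping categories, each of which should be spread evenly among the agents.

\begin{corollary}
For any monotone utilities and any nonempty family $\cF$ of subsets of $M$, there is an EF1 allocation $\cA$ such that for all $i\in N$ and $T\in\cF$,
\[
\left||A_i\cap T|-\frac{|T|}{n}\right|=O_n\Bigl(\sqrt{|T|\log(2m|\cF|)}\Bigr).
\]
\end{corollary}

\begin{proof}
Choose an allocation uniformly at random.
By Hoeffding's inequality and a union bound, the probability that the left-hand side exceeds $\sqrt{\lambda|T|}$ for some $i$ and $T$ is at most $2n|\cF|e^{-2\lambda}$.
For a suitable $\lambda=O_n(\log(2m|\cF|))$, this is less than $\gamma_nm^{-(n-1)/2}$.
By Theorem~\ref{thm:main}, some EF1 allocation satisfies all of the bounds.
\end{proof}

\end{document}
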